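\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\supp}{\mathrm{supp}}
\newcommand{\sd}{\bigtriangleup}

\title{Lamplighter groups almost preserve the half-spaces of the underlying group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\baselineskip=16pt

\maketitle

\begin{abstract}
Cornulier, Stalder and Valette showed that if $G$ acts properly on a space with walls and $H$ is finite, then $H\wr G$ also has such an action. We give a short proof, using only the half-spaces of $G$ and the usual permutation action of $H\wr G$ on $G\times H$.
\end{abstract}

\section{Introduction}

A {\it space with walls}, in the sense of Haglund and Paulin \cite{HP}, is a set with a family of partitions into two non-empty parts, such that any two points are separated by only finitely many of these partitions. The partitions are the {\it walls}, their parts are the {\it half-spaces}, and counting the walls that separate two points gives the {\it wall distance}. Walls may be repeated.

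A countable group belongs to the class ${\cal PW}$ if it carries a left-invariant family of walls whose wall distance has finite balls. Free groups are examples, with one wall for each edge of the Cayley tree. Membership in ${\cal PW}$ is a combinatorial strengthening of the {\it Haagerup property}, which asks for a metrically proper action by isometries on a Hilbert space.

We write $H\wr G=H^{(G)}\rtimes G$ for the {\it wreath product}, where $H^{(G)}$ is the group of finitely supported maps $G\to H$, on which $G$ acts by translation. The subject of this note is the main result of \cite{CSV1}.

\begin{Thm}[Cornulier, Stalder, Valette]\label{th}
For every finite group $H$ and every $G$ in ${\cal PW}$, the group $H\wr G$ belongs to ${\cal PW}$ and has the Haagerup property.
\end{Thm}

Earlier proofs begin by building a space for $H\wr G$ to act on. In \cite{CSV1}, a new half-space is attached to each pair consisting of a half-space of $G$ and a lamp configuration on its complement. One then finds which of these separate two given elements, and how they transform under the group. This construction was extended to measured walls in \cite{CSV2} and \cite{Li}. Cornulier recast it in terms of commensurated subsets in \cite[Proposition~4.G.2]{Cor1} and \cite[\S3.3]{Cor2}. In the latter account, one defines actions of $G$ and of $H^{(G)}$ on a set of such pairs, checks that they are compatible, and computes how an arbitrary configuration displaces a distinguished subset. Genevois gave geometric proofs, by constructing quasi-median and median graphs \cite{Gen1,Gen2}.

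The observation made here is that no space has to be built. The wreath product already permutes $G\times H$, hence also the subsets of $G\times H$. Among these subsets are the half-spaces of $G=G\times\{1\}$. Consider those that miss the identity. A translation changes this collection by finitely many members, and the lamp at the identity does not touch it at all. So the whole wreath product preserves it up to finite sets. Thus there is no new action to verify, and no need to work out which walls separate two elements. The walls that come out at the end are those of \cite{CSV1}; it is the proof that is simplified.

The passage from an almost invariant set to walls is standard (see \cite[\S3.A]{Cor1}, or Farley's appendix to \cite{Hug}), as is testing almost invariance on generators, which is also done in \cite{Cor2}. The inequality that gives properness is the counterpart of the Claim in \cite{CSV1}. The general pattern of the argument is that of Farley's proof for Thompson's groups \cite{Far}.

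Section \ref{proof} contains the proof, which uses none of the results just cited. Section \ref{other} applies it to two other kinds of lamps.

\section{Proof of Theorem \ref{th}}\label{proof}

For $x\in G$, let $|x|$ be the wall distance from $1$ to $x$. Put
$$M=\{\mbox{half-spaces of $G$ not containing $1$}\}.$$
Each wall contributes one member to $M$, so {\it the point $x$ lies in exactly $|x|$ members of $M$}.

Let $\Gamma=H\wr G$ act on $\Omega=G\times H$ in the usual way:
$$\lambda g\cdot(x,h)=(gx,\lambda(gx)h)\qquad(\lambda\in H^{(G)},\ g\in G).$$
Identify $x\in G$ with $(x,1)\in\Omega$. Then $M$ is a subset\footnote{If walls are repeated, number the copies of each half-space $1,\dots,m$ and take $X=2^\Omega\times\mathbf{N}$, with $\Gamma$ acting trivially on $\mathbf{N}$. A wall and its translates have the same finite multiplicity, so the numbered half-spaces form a $G$-invariant subset of $X$, and the proof reads unchanged.} of the $\Gamma$-set $X=2^\Omega$ of all subsets of $\Omega$. For $\gamma\in\Gamma$, set
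$$\ell(\gamma)=\#(M\sd\gamma M).$$

\underline{1st step}: $\ell$ is finite.

The elements at which $\ell$ is finite form a subgroup, namely the stabilizer of $M$ modulo finite sets. This subgroup contains $G$: indeed $gM$ consists of the half-spaces not containing $g$, so $\ell(g)=2|g|$. It also contains the copy of $H$ at $1\in G$, which moves only points of $\{1\}\times H$ and so fixes every member of $M$. These two groups generate $\Gamma$.
\medskip

\underline{2nd step}: $\ell$ is proper.

Let $\gamma=\lambda g$. The members of $\gamma M$ are contained in
$$\gamma\cdot(G\setminus\{1\})=\{(y,\lambda(y)):y\neq g\}.$$
If $x=g$ or $\lambda(x)\neq1$, then $(x,1)$ is outside this set. It therefore lies in $|x|$ members of $M$ and in no member of $\gamma M$. Hence
\begin{equation}\label{bound}
|x|\leq\ell(\gamma)\qquad\mbox{for all }x\in\{g\}\cup\supp(\lambda).
\end{equation}
So a bound on $\ell(\gamma)$ confines $g$ and $\supp(\lambda)$ to a finite ball of $G$. As $H$ is finite, this leaves finitely many choices for $\gamma$.
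\medskip

\underline{3rd step}: walls and the Hilbert space.

For $B\in X$, divide the elements $\gamma\in\Gamma$ into two classes according to whether or not $B\in\gamma M$. Discard $B$ if one class is empty. Left translation by $\delta$ takes the partition indexed by $B$ to the one indexed by $\delta B$. The partitions separating $\gamma$ from $\delta$ are those indexed by $\gamma M\sd\delta M$, and there are $\ell(\gamma^{-1}\delta)$ of them. By the first two steps, $\Gamma$ is in ${\cal PW}$.

Finally, $\Gamma$ acts on real functions on $X$ by permuting the variable. By the first step, it preserves the affine Hilbert space $\mathbf{1}_M+\ell^2(X)$. The action on this space is isometric, and it is metrically proper because $\|\gamma\mathbf{1}_M-\mathbf{1}_M\|^2=\ell(\gamma)$.
\hfill$\square$

\medskip

\noindent{\bf Remark.} To recover the description in \cite{CSV1}, let $A$ be a half-space of $G$ and let $B$ be the graph of a finitely supported map $\mu:G\setminus A\to H$. Then $B\in\lambda gM$ exactly when $g\in A$ and $\lambda$ extends $\mu$. This is the half-space called $E(A,\mu)$ there.

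\section{Other lamps}\label{other}

The finiteness of $H$ was used only in the last sentence of the second step. If $H$ is infinite but has walls of its own, we can place its half-spaces in $G\times H$ as well. This gives the known stability of ${\cal PW}$ under wreath products (see \cite{CSV2} and \cite[\S4.G]{Cor1}).

\begin{Cor}
If $G$ and $H$ both belong to ${\cal PW}$, then $H\wr G$ belongs to ${\cal PW}$.
\end{Cor}

\noindent{\it Proof:} Let $M'$ consist of the sets $\{x\}\times C$, where $x\in G$ and $C$ is a half-space of $H$ not containing $1$. Then $\lambda gM'$ consists of the sets $\{x\}\times C$, where $C$ is a half-space not containing $\lambda(x)$. Writing $|h|_H$ for the wall distance from $1$ to $h$ in $H$, we get
$$\ell'(\lambda g):=\#(M'\sd\lambda gM')=2\sum_{x\in G}|\lambda(x)|_H<\infty.$$
A bound on $\ell$ confines $g$ and $\supp(\lambda)$ to a finite set, by (\ref{bound}). A bound on $\ell'$ does the same for the values of $\lambda$. So $\ell+\ell'$ is proper, and the third step applies to $M\sqcup M'\subset X\sqcup X$.
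\hfill$\square$

\medskip

We may also shuffle the points of $G$ instead of lighting them. Let $\mathrm{Sym}_0(G)$ be the group of finitely supported permutations of $G$. In the setting of measured walls, this example is covered by the gauges of \cite{CSV2}.

\begin{Cor}
If $G$ belongs to ${\cal PW}$, then $\mathrm{Sym}_0(G)\rtimes G$ belongs to ${\cal PW}$.
\end{Cor}

\noindent{\it Proof:} Let this group act on $\Omega=G\times G$ by $\sigma g\cdot(x,y)=(gx,\sigma(gy))$. Identify $G$ with the diagonal, and define $M$ and $\ell$ as before. Again $\ell(g)=2|g|$. A permutation $\sigma$ fixes every member of $M$ apart from the finitely many that meet $\supp(\sigma)$. So $\ell$ is finite. Next,
$$\sigma g\cdot(G\setminus\{1\})=\{(y,\sigma(y)):y\neq g\},$$
so the second step gives $|x|\leq\ell(\sigma g)$ for all $x\in\{g\}\cup\supp(\sigma)$. A finite set supports only finitely many permutations. Hence $\ell$ is proper, and the third step applies.
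\hfill$\square$

\end{document}
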